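\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{de}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Arithmetic sums of thick sets]{On arithmetic sums of thick sets in $\R^d$: a short proof of the Feng--Wu theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compact set in $\R^d$ has thickness at least $c$ if, around each of its points and at each scale $r$ up to its diameter, its local convex hull contains a ball of radius $cr$. Feng and Wu proved that a sum of more than $2^{11}c^{-3}+1$ such sets has non-empty interior. We give a short proof, consisting of one inner product estimate and one chain of inclusions. It shows that $32c^{-2}\log(2/c)$ summands are enough. Among bounds independent of $d$, this is optimal up to a factor of order $\log(2/c)$.
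\end{abstract}

\maketitle

\section{Introduction}\label{S1}

The \emph{arithmetic sum} $E_1+\cdots+E_n$ of sets $E_1,\ldots,E_n\subset\R^d$ consists of all points $x_1+\cdots+x_n$ with $x_i\in E_i$. When every $E_i$ equals $E$, we denote it by $\oplus_nE$. By the Steinhaus theorem, two summands of positive Lebesgue measure already produce an interior point. This paper concerns summands which may have measure zero, and the number of them needed to produce an interior point.

For $d=1$ the subject goes back to Hall \cite{Hall} and Newhouse \cite{Newhouse}. Sums of many Cantor sets were treated by Astels \cite{Astels} and by Cabrelli, Hare and Molter \cite{CHM}. For $d\geq2$, Nikodem and P\'ales \cite{NP} dealt with homogeneous self-similar sets, and Banakh, Jab\l o\'nska and Jab\l o\'nski \cite{BJJ} with connected sets. Feng and Wu \cite{FW} then found a general criterion, based on the following notion. We write $B(x,r)$ for the closed Euclidean ball with centre $x$ and radius $r$, and $\conv(F)$ for the convex hull of $F$.

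\begin{de}[\cite{FW}]\label{de-1}
The thickness $\tau(E)$ of a compact set $E\subset\R^d$ is the greatest $c\in[0,1]$ with this property: whenever $x\in E$ and $0<r\leq\diam(E)$, the set $\conv(E\cap B(x,r))$ contains a closed ball of radius $cr$.
\end{de}

The greatest such $c$ exists because these convex hulls are compact. Thickness is considered here only for sets of positive diameter. This convention is implicit in \cite{FW}, and it is needed since a singleton satisfies the condition vacuously; see \cite[Remark 2]{Kominers}.

The main theorem of \cite{FW}, which is applied there to self-similar, self-conformal and self-affine sets, reads as follows.

\begin{thm}[{\cite[Theorem 1.2]{FW}}]\label{thm-FW}
If $c>0$ and $n>2^{11}c^{-3}+1$, then the sum of any $n$ compact subsets of $\R^d$ of thickness at least $c$ has non-empty interior.
\end{thm}

Our purpose is to give a short, self-contained proof. It yields the following stronger statement, in which $\log$ is the natural logarithm.

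\begin{thm}\label{thm-main}
Suppose that the compact sets $E_1,\ldots,E_n\subset\R^d$ all have thickness at least $c>0$, and that
\[
n\geq32c^{-2}\log(2/c).
\]
Then $E_1+\cdots+E_n$ contains a ball of radius $8c^{-1}\min_i\diam(E_i)$.
\end{thm}

Theorem \ref{thm-FW} follows at once, because $32c^{-2}\log(2/c)\leq64c^{-3}$.

Let us compare this with the two earlier arguments known to us. Feng and Wu discretize each $E_i$ by a packing argument and build a tree of balls from it. With the help of three lemmas on convex hulls, they then run an induction over the summands within each generation of the trees. Kominers \cite{Kominers} recently replaced the packing argument by compactness and the inner induction by the Shapley--Folkman theorem, while keeping the trees. His condition is $n>\sqrt d\,(\sqrt{1+c}-1)^{-2}$. It improves on Theorem \ref{thm-FW} for fixed $d$ and small $c$, but does not recover it when $d$ is much larger than $c^{-2}$. The proof below needs no discretization and no trees. Its only input from convexity is that a linear functional has the same maximum on a compact set as on its convex hull.

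Several ideas are borrowed. From \cite{FW} we take the use of the centres of inscribed balls, and the plan of approaching the sum by an increasing sequence of sets. Our Lemma \ref{lem-1} plays the part of \cite[Corollary 3.3]{FW}. The computation in its proof is the greedy step familiar from the perceptron algorithm \cite{Novikoff} and the approximate Carath\'eodory theorem (see e.g.\ \cite{BHR}). Refining only the coarsest summand is a standard device on the line, and it also occurs in \cite[Section 7]{FW}. The new point is to hold the $n$ summands at $n$ \emph{different} scales, in geometric progression. All steps of the argument then become identical, and the bound improves as a by-product.

Kominers asks in the concluding remarks of \cite{Kominers} whether the factor $\sqrt d$ can be removed from his bound, and whether the order $c^{-2}$ is optimal. Theorem \ref{thm-main} removes $\sqrt d$ at the cost of a logarithm. The next result, with $m=1$ and $c=1/(18\sqrt d)$, shows that $(18c)^{-2}$ summands may not suffice. So the exponent $2$ cannot be lowered in a bound independent of $d$.

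\begin{prop}\label{prop-lower}
For all positive integers $d$ and $m$ there is a compact set $E\subset\R^d$ with $\tau(E)\geq1/(18m\sqrt d)$ such that $\oplus_{md}E$ has Lebesgue measure zero.
\end{prop}

Sections \ref{S2} and \ref{S3} contain the whole proof of Theorem \ref{thm-main}, and hence of Theorem \ref{thm-FW}. The remaining sections are complements. Proposition \ref{prop-lower} is proved in Section \ref{S4}, and Section \ref{S5} treats fixed dimension and states a question.

\section{An elementary lemma}\label{S2}

Fix $c\in(0,1]$ and put
\[
q=\sqrt{1-c^2/16}.
\]
Let $E\subset\R^d$ be compact with $\tau(E)\geq c$. For $0<r\leq\diam(E)$, define the set of \emph{centres at scale $r$} by
\[
E(r)=\{y\in\R^d:\ B(y,cr)\subset\conv(E\cap B(x,r))\text{ for some }x\in E\}.
\]
If $x$ and $y$ are related in this way, then $B(y,cr)\subset B(x,r)$, so $|x-y|\leq(1-c)r$. By Definition \ref{de-1}, every $x\in E$ is related to some $y$. Hence
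\begin{equation}\label{e-close}
E(r)\subset E+B(0,r)\quad\text{and}\quad E\subset E(r)+B(0,r).
\end{equation}
In particular, $E(r)$ is non-empty.

\begin{lem}\label{lem-1}
Let $0<r\leq\diam(E)$, $0<s\leq cr/2$ and $R=8r/c$. Then
\[
E(r)+B(0,R)\subset E(s)+B(0,qR).
\]
\end{lem}

\begin{proof}
Let $y\in E(r)$ and $|v|\leq R$. Take $x\in E$ with $B(y,cr)\subset\conv(E\cap B(x,r))$, and let $a$ maximize $\langle\cdot,v\rangle$ on $E\cap B(x,r)$. Then $a$ is also a maximizer on the convex hull, so $\langle a-y,v\rangle\geq cr|v|$. By \eqref{e-close} there is $y'\in E(s)$ with $|y'-a|\leq cr/2$. The vector $h=y'-y$ satisfies
\begin{equation}\label{e-step}
\langle h,v\rangle\geq cr|v|/2,\qquad |h|\leq|y'-a|+|a-x|+|x-y|\leq2r.
\end{equation}
Since $|v|\leq R$ and $cr\leq R$, it follows that
\[
|v-h|^2\leq|v|(|v|-cr)+4r^2\leq R(R-cr)+4r^2=R^2-4r^2=q^2R^2.
\]
Thus $y+v=y'+(v-h)\in E(s)+B(0,qR)$.
\end{proof}

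\section{Proof of Theorem \ref{thm-main}}\label{S3}

The strategy is to apply Lemma \ref{lem-1} to the summands in cyclic order. Each application shrinks the ball by the factor $q$. By the time we return to a given summand, the scale has dropped by the factor $q^n$, and the lemma only requires this to be at most $c/2$.

\begin{proof}[Proof of Theorem \ref{thm-main}]
The hypothesis on $n$ gives $q^n\leq e^{-nc^2/32}\leq c/2$. Extend the list of sets periodically by $E_{k+n}=E_k$. For $k\geq1$ put $r_k=q^{k-1}\min_i\diam(E_i)$ and
\[
H_k=E_k(r_k)+E_{k+1}(r_{k+1})+\cdots+E_{k+n-1}(r_{k+n-1})+B(0,8r_k/c).
\]
As $r_{k+n}\leq cr_k/2$, Lemma \ref{lem-1} gives
\[
E_k(r_k)+B(0,8r_k/c)\subset E_{k+n}(r_{k+n})+B(0,8r_{k+1}/c).
\]
Adding the other $n-1$ summands of $H_k$ to both sides, we get $H_k\subset H_{k+1}$. The list $E_k,\ldots,E_{k+n-1}$ is a permutation of $E_1,\ldots,E_n$, so by \eqref{e-close},
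\[
H_1\subset H_k\subset E_1+\cdots+E_n+B\bigl(0,(n+8/c)r_k\bigr)\quad\text{for all }k\geq1.
\]
Since $r_k\to0$ and $E_1+\cdots+E_n$ is compact, this sum contains $H_1$. Finally, $H_1$ contains a ball of radius $8r_1/c$.
\end{proof}

\section{A lower bound and the proof of Proposition \ref{prop-lower}}\label{S4}

The example is a self-similar set whose convex hull is a cross-polytope.

\begin{proof}[Proof of Proposition \ref{prop-lower}]
Let $e_1,\ldots,e_d$ be the standard basis of $\R^d$. Put $A=\{\pm e_1,\ldots,\pm e_d\}$, $b=9m$ and
\[
E=\Bigl\{\sum_{k=1}^\infty b^{-k}a_k:\ a_k\in A\Bigr\}.
\]
Then $(b-1)^{-1}A\subset E\subset B(0,(b-1)^{-1})$. So $E$ has diameter $D=2/(b-1)$, and $\conv(E)\supset B(0,D/(2\sqrt d))$.

Given $x\in E$ and $0<r\leq D$, choose an integer $k\geq0$ with $r/b<b^{-k}D\leq r$. Fixing the first $k$ digits in an expansion of $x$, we obtain a translate of $b^{-k}E$ inside $E\cap B(x,r)$. Its convex hull contains a ball of radius $r/(2b\sqrt d)$. Hence $\tau(E)\geq1/(18m\sqrt d)$.

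Now let $n=md$, and let $N$ be the cardinality of $\oplus_nA\subset\mathbb Z^d$. The open unit cubes centred at the points of $\oplus_nA$ are disjoint, and they lie in the $\ell^1$-ball of radius $n+d/2$ about the origin. Comparing volumes and using $d!\geq(d/e)^d$, we find
\[
N\leq\frac{(2n+d)^d}{d!}\leq(3em)^d<b^d.
\]
The compact set $\oplus_nE$ is a union of $N$ translates of $b^{-1}(\oplus_nE)$. Its measure is therefore at most $Nb^{-d}<1$ times itself, and so is zero.
\end{proof}

\section{Final remarks and questions}\label{S5}

Staggering the scales also improves the bound of Kominers when $d$ is fixed and $c$ is small. Following \cite{Kominers}, we use here the Shapley--Folkman--Starr theorem \cite{Starr}, in the form proved in \cite[Section 2.3]{Kominers}: if $A_1,\ldots,A_m\subset\R^d$ are non-empty compact sets, each lying in a ball of radius $\rho$, then
\begin{equation}\label{e-SF}
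\conv(A_1)+\cdots+\conv(A_m)\subset A_1+\cdots+A_m+B(0,\rho\sqrt d).
\end{equation}

\begin{prop}\label{prop-fixed}
Let $0<c\leq1$, $m=\lceil8\sqrt d/c\rceil$ and $L=\lceil\log_2(2/c)\rceil$. Then the sum of any $n\geq mL$ compact subsets of $\R^d$ of thickness at least $c$ has non-empty interior.
\end{prop}

\begin{proof}
Let $E$, $r$, $s$ be as in Lemma \ref{lem-1}. If $x_j\to x$ in $E$, then $\conv(E\cap B(x_j,s))$ eventually lies in any given neighbourhood of $\conv(E\cap B(x,s))$. It follows that $E(s)$ is compact. For $y\in E(r)$, the estimates \eqref{e-step} and the separation theorem show that
\[
B(y,cr/2)\subset\conv\bigl(E(s)\cap B(y,2r)\bigr).
\]
Add $m$ such inclusions and apply \eqref{e-SF} with $\rho=2r$. Since $mcr/2\geq4r\sqrt d$, any $m$ of the given sets satisfy
\[
\sum_{i=1}^mE_i(r)+B(0,4r\sqrt d)\subset\sum_{i=1}^mE_i(s)+B(0,2r\sqrt d)
\]
for $0<r\leq\min_i\diam(E_i)$ and $0<s\leq cr/2$. This is Lemma \ref{lem-1} for a block of $m$ sets, with $R=4r\sqrt d$ and with $1/2$ in place of $q$.

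We may assume that $n=mL$, since further summands preserve non-empty interior. Split the sets into $L$ blocks of size $m$. As $2^{-L}\leq c/2$, the argument of Section \ref{S3} applies with the $L$ blocks in place of the $n$ sets.
\end{proof}

By Proposition \ref{prop-lower}, in each dimension there are arbitrarily small $c$ for which $\sqrt d/(18c)$ summands do not suffice. So Proposition \ref{prop-fixed} is also optimal up to a factor of order $\log(2/c)$. In both upper bounds the logarithm comes from the condition $s\leq cr/2$. That condition ensures that moving from a point of $E$ to a nearby centre loses at most half of the gain in the direction $v$.

\medskip
\noindent\textbf{Open Question.} Is there an absolute constant $C$ such that, in every dimension, a sum of $n\geq Cc^{-2}$ compact sets of thickness at least $c$ has non-empty interior? This is what remains of the question in \cite{Kominers} about removing the dimension.

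\end{document}
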